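\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Spl}{\mathrm{Splcpx}_{X/k}}
\newcommand{\Splet}{\mathrm{Splcpx}_{X/k}^{\text{\rm\'et}}}

\begin{document}

\title[Simple complexes on abelian and K3 surfaces]
{A short proof that the moduli space of simple complexes
on an abelian or K3 surface is smooth and symplectic}
\author{Claude}
\date{Autonomous unpublished manuscript}

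\begin{abstract}
Let $X$ be an abelian or projective K3 surface over an algebraically closed
field $k$ of any characteristic. Inaba proved that the complexes $E$ on $X$
with $\Hom(E,E)=k$ and $\Ext^{-1}(E,E)=0$ form a smooth symplectic algebraic
space. We prove this by a direct computation with matrix-valued \v{C}ech
cochains, using no obstruction theory of complexes and no Atiyah classes.
\end{abstract}

\maketitle

\section{Introduction}

Mukai \cite{Mukai} discovered that simple sheaves on an abelian or projective
K3 surface are unobstructed, and that the Yoneda product gives a nondegenerate
$2$-form on their moduli space. Inaba constructed a moduli space $\Splet$ of
simple complexes \cite{Inaba02} and showed that it is smooth and symplectic in
every characteristic \cite{Inaba11}. We give a short proof of both assertions
(Theorems \ref{smooth} and \ref{symplectic}).

The reason for smoothness is the one found by Mukai and developed by Artamkin
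\cite{Artamkin}: the trace of an obstruction is the obstruction for the
determinant. For complexes, this is usually established in two steps. One first
constructs an obstruction class \cite{Inaba02,Lieblich,HT}, and then compares
its trace with the obstruction class of a line bundle. Most of the work lies in
the comparison. Inaba carries it out by a long chase in a double complex,
followed by a reduction to one term of a special resolution. Other treatments
are in \cite{Thomas,HT,Langholf,STV,LO}. The shortest that we know in arbitrary
characteristic, in the last section of \cite{LO}, uses the filtered derived
category and Illusie's additivity theorem for traces. In characteristic zero
one can use $T^1$-lifting instead (see [\cite{Perry}, Section 7]).

We replace both steps by one equation. The differentials $d_i$ and the
transition matrices $g_{ij}$ of a complex together form a cochain $a$ with
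$\delta a+a^2=0$. If these matrices are lifted arbitrarily, the error in the
equation has $\tilde g_{ij}\tilde g_{jl}-\tilde g_{il}$ as a component, and the
trace sees no other component. The comparison thus becomes the formula
$\det(1+\epsilon x)=1+\epsilon\tr x$. Once the error is corrected, $\delta+a$
is the differential of the lifted complex. The same cochain gives the tangent
space and the $2$-form. The form involves only the $g_{ij}$, so its closedness
is an identity for two invertible matrices. This takes the place of the
computation with resolutions in \cite{Inaba11}, and of the Atiyah class
arguments given for sheaves in [\cite{HL}, Chapter 10] and \cite{KM}.

Solutions of $\delta a+a^2=0$ are the twisting cochains of Toledo and Tong
\cite{TT}. Section 2 recalls the little that we need about them and computes
the trace, and Section 3 proves the theorems. Besides the existence of the
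moduli space, which is also an input in \cite{Inaba11}, we use only Serre
duality, the smoothness of the Picard scheme, and standard facts on \v{C}ech
and locally free resolutions.

\section{Twisting cochains for the deformation of complexes}

Let $X$ be a smooth projective variety over an algebraically closed field $k$,
and let $R$ be a noetherian $k$-algebra with connected spectrum. Let $E$ be a
bounded complex of vector bundles on $X_R$. Choose a finite ordered affine open
covering $\{U_i\}$ of $X_R$ and graded frames
$E|_{U_i}\cong\cO_{U_i}\otimes W$, where $W$ is a finite-dimensional graded
$k$-vector space. Let $d_i$ be the matrix of the differential in frame $i$, and
let $g_{ij}$ be the transition matrix from frame $j$ to frame $i$. For matrices
of degree $0$ on $W$, with $g$ invertible, put
\[
 \str x=\sum_n(-1)^n\tr(x|W^n),\qquad
 \sdet g=\prod_n\det(g|W^n)^{(-1)^n}.
\]

Let $(C,\delta)$ be the ordered \v{C}ech complex of $\cO_{X_R}$ with its cup
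product, and let $\mathcal C$ be the corresponding complex of sheaves. Put
\[
 L=C\otimes_k\End(W),\qquad \cK=\mathcal C\otimes_k W .
\]
Then $L$ is a differential graded algebra and $\cK$ is a sheaf of differential
graded $L$-modules. Both products follow the Koszul rule: if $x$ has \v{C}ech
degree $p$ and $W$-degree $q$, and $y$ has \v{C}ech degree $r$, then
\[
 (xy)_{i_0\dots i_{p+r}}=(-1)^{qr}x_{i_0\dots i_p}\,y_{i_p\dots i_{p+r}}.
\]
Brackets will denote graded commutators. For $b\in L^1$ put
$F(b)=\delta b+b^2$. The Leibniz rule gives
\begin{equation}\label{bianchi}
 (\delta+b)^2=F(b)\ \text{ on }\cK,\qquad \delta F(b)+[b,F(b)]=0.
\end{equation}
If $F(b)=0$, we therefore have a complex $\cK(b)=(\cK,\delta+b)$ of
$\cO_{X_R}$-modules. All these constructions commute with change of the
ring $R$.

The \emph{cochain of} $E$ is
\[
 a=\{d_i\}+\{g_{ij}-1\}\in L^1 .
\]
The components of $F(a)$ in \v{C}ech degrees $0,1,2$ are
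\begin{equation}\label{components}
 d_i^2,\qquad g_{ij}d_j-d_ig_{ij},\qquad g_{ij}g_{jl}-g_{il}.
\end{equation}
This formula holds for arbitrary matrices $d_i$ of degree $1$ and $g_{ij}$ of
degree $0$. For those of $E$ it gives $F(a)=0$. We put $D=\delta+[a,-]$.

\begin{proposition}\label{cech}
The complex $\cK(a)$ is the \v{C}ech resolution of $E$, and $(L,D)$ is the
total \v{C}ech complex of $\mathcal End^\bullet(E)$. Left multiplication on
$\cK(a)$ identifies $H^*(L,D)$ with the algebra $\Ext^*(E,E)$. The trace
$\Ext^2(E,E)\to H^2(X_R,\cO)$ is induced by
\begin{equation}\label{trace}
 \tr\colon L^2\to C^2,\qquad \tr(x)_{ijl}=\str(x_{ijl}\,g_{il}^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
On $U_{i_0\dots i_p}$, write sections of $E$ in frame $i_0$, and write
endomorphisms as matrices from frame $i_p$ to frame $i_0$. In these
coordinates, the first term of a \v{C}ech coboundary acquires a factor
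$g_{i_0i_1}$ on the left. For endomorphisms, the last term also acquires a
factor $g_{i_pi_{p+1}}$ on the right. These are exactly the changes to $\delta$
made by the summand $\{g_{ij}-1\}$ in $\delta+a$ and in $D$. The summand
$\{d_i\}$ contributes $(-1)^p$ times the differential of $E$, respectively of
$\mathcal End^\bullet(E)$. This proves the first assertion.

If $\iota\colon E\to\cK(a)$ is the augmentation, then $x\mapsto x\iota$
identifies $(L,D)$ with $\Hom^\bullet(E,\cK(a))$, which computes $\Ext^*(E,E)$.
This proves the second assertion. The third holds because $x_{ijl}g_{il}^{-1}$
is the matrix of the endomorphism $x_{ijl}$ in frame $i$.
\end{proof}

Now let $(A,m)$ be an artinian local $k$-algebra with residue field $k$. Let
$\eta\in m$ be a nonzero element with $m\eta=0$, and take $R=A/(\eta)$. The
schemes $X$, $X_R$ and $X_A$ have the same affine open sets, so our covering
also defines $L_k$ and $L_A=L_k\otimes_kA$, and similarly for $\cK$. A
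subscript $0$ denotes reduction modulo $m$.

\begin{proposition}\label{realize}
Suppose that $b\in L^1_A$ lifts $a$ and that $F(b)=0$. Then $\cK(b)$ is
isomorphic in the derived category of $X_A$ to a bounded complex of vector
bundles, and $\cK(b)\otimes^{\mathbf L}_AR\cong E$.
\end{proposition}

\begin{proof}
The terms of the bounded complex $\cK(b)$ are finite sums of direct images of
structure sheaves of affine open sets. They are therefore quasi-coherent and
flat over $\cO_{X_A}$, and $\cK(b)\otimes^{\mathbf L}_AR=\cK(a)\cong E$. The
$m$-adic filtration of $\cK(b)$ is finite, with quotients
$\cK(a_0)\otimes_km^n/m^{n+1}$, so $\cK(b)$ has coherent cohomology. Now apply
the following standard fact [\cite{ThT}, 2.2.8, 2.2.12, 2.3.1].
\begin{itemize}
\item[(P)] On a noetherian scheme with an ample line bundle, a bounded complex
with coherent cohomology and finite Tor-dimension is isomorphic in the derived
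category to a bounded complex of vector bundles.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{key}
Assume that $\Pic_{X/k}$ is smooth. Lift $d_i$ and $g_{ij}$ arbitrarily to
matrices $\tilde d_i$ and $\tilde g_{ij}$ over $A$ of the same degrees, and put
$\tilde a=\{\tilde d_i\}+\{\tilde g_{ij}-1\}$. Then $F(\tilde a)=\eta f$, where
$f\in L_k^2$ satisfies $D_0f=0$ and $\tr(f)$ is a \v{C}ech coboundary.
\end{lemma}

\begin{proof}
Since $F(a)=0$, we have $F(\tilde a)=\eta f$ for a unique $f\in L^2_k$, and
$D_0f=0$ by \eqref{bianchi}. By \eqref{components},
\[
 \tilde g_{ij}\tilde g_{jl}\tilde g_{il}^{-1}=1+\eta f_{ijl}(g_{il})_0^{-1}.
\]
Apply $\sdet$ and put $\lambda_{ij}=\sdet\tilde g_{ij}$. As $\eta^2=0$, we get
\[
 \lambda_{ij}\lambda_{jl}\lambda_{il}^{-1}=1+\eta\tr(f)_{ijl}.
\]
Modulo $\eta$, the $\lambda_{ij}$ are the transition functions of a line bundle
on $X_R$. This bundle lifts to $X_A$ by hypothesis, and its frames lift because
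the $U_i$ are affine. Hence $\lambda_{ij}=\mu_{ij}(1+\eta c_{ij})$ for a
multiplicative cocycle $\mu$, and $\tr(f)_{ijl}=c_{ij}+c_{jl}-c_{il}$.
\end{proof}

\begin{remark}
In Proposition \ref{realize}, $b$ may have a third component, in
$C^2\otimes\End^{-1}(W)$. It is a homotopy on triple intersections, and it is
the reason why we never have to lift the individual bundles $E^n$. Data of this
kind describe deformations of coherent sheaves in characteristic zero in
\cite{FIM}. For traces of twisting cochains see \cite{OTT}, and for the general
passage from twisting cochains to complexes of sheaves see \cite{Wei}.
\end{remark}

\section{Smoothness and the symplectic form}

From now on $X$ is an abelian or projective K3 surface over $k$. For a locally
noetherian $k$-scheme $T$, consider the bounded complexes $E$ of $T$-flat
coherent sheaves on $X_T$ whose derived fibres satisfy
\[
 \Hom(E_t,E_t)\cong k(t),\qquad \Ext^{-1}(E_t,E_t)=0\qquad(t\in T).
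\]
Let $\Spl(T)$ be the set of these complexes, up to isomorphism in the derived
category and twisting by line bundles from $T$. Write $M=\Splet$ for the
associated \'etale sheaf. We quote the existence theorem
[\cite{Inaba02}, Theorem 0.2]; see also \cite{Lieblich}.

\begin{theorem}
The sheaf $M$ is an algebraic space, locally of finite type over $k$.
\end{theorem}

Since $X$ is a smooth surface, a $T$-flat coherent sheaf on $X_T$ has
Tor-dimension at most $2$. By (P), every family over an affine $T$ is thus
represented by a bounded complex of vector bundles. If $A$ is artinian local
with residue field $k$, then $M(A)=\Spl(A)$, because every \'etale covering of
$\Spec A$ has a section.

We use two properties of $X$. First, $\Pic_{X/k}$ is smooth: a K3 surface has
$H^1(X,\cO_X)=0$, and for abelian varieties see [\cite{Mumford}, Section 13].
Second, the canonical bundle is trivial. Fix an isomorphism
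$\int\colon H^2(X,\cO_X)\to k$. Serre duality says that, for every bounded
complex $E_0$ of vector bundles on $X$, the pairing
\begin{equation}\label{serre}
 \Ext^n(E_0,E_0)\times\Ext^{2-n}(E_0,E_0)\to k,\qquad
 (x,y)\mapsto\textstyle\int\tr(xy)
\end{equation}
is perfect.

\begin{theorem}\label{smooth}
The algebraic space $M$ is smooth over $k$.
\end{theorem}

\begin{proof}
By the infinitesimal criterion, applied on an \'etale chart, it is enough to
lift each $E\in M(A/(\eta))$ to $M(A)$, with $A$ and $\eta$ as in Section 2.
Take $\tilde a$ and $f$ as in Lemma \ref{key}. The class
$[f]\in\Ext^2(E_0,E_0)$ has trace zero, so it is orthogonal to
$\Hom(E_0,E_0)=k\cdot\mathrm{id}$ under \eqref{serre}. Hence $f=D_0c$ for some
$c\in L^1_k$, and
\[
 F(\tilde a-\eta c)=\eta(f-D_0c)=0.
\]
By Proposition \ref{realize}, $\cK(\tilde a-\eta c)$ is a lift of $E$. Its
closed fibre is $E_0$, so it defines a point of $M(A)$.
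\end{proof}

\begin{theorem}\label{symplectic}
The space $M$ carries a closed, everywhere nondegenerate $2$-form. At a
$k$-point $[E_0]$, the tangent space is $\Ext^1(E_0,E_0)$ and the form is
$(x,y)\mapsto\int\tr(xy)$.
\end{theorem}

\begin{proof}
Cover $M$ by connected affine \'etale charts $S=\Spec R$ which carry a
universal complex $E$ and a system of \'etale coordinates. Let $a$ be the
cochain of $E$. A vector field $u$ on $S$ acts $\cO_X$-linearly on $\cO_{X_R}$,
and hence on $L$ as a derivation commuting with $\delta$. Differentiating
$F(a)=0$ gives $D(ua)=0$. So we can define an $R$-bilinear form by
\[
 \omega_S(u,v)=\textstyle\int\tr(ua\cdot va)\in R .
\]
Here $\int$ is extended $R$-linearly to $H^2(X_R,\cO)=H^2(X,\cO_X)\otimes_kR$.
In particular it commutes with vector fields on $S$.

\smallskip
\emph{The tangent space.}
Let $s\in S(k)$ have image $p=[E_0]$ in $M$, and let a subscript $0$ denote
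restriction to $s$. For $b\in L_k^1$ we have
$F(a_0+\epsilon b)=\epsilon D_0b$ over $k[\epsilon]$, where $\epsilon^2=0$. By
Proposition \ref{realize}, each cocycle $b$ gives a point
$\cK(a_0+\epsilon b)$ of $T_pM$. This point depends only on $[b]$, because
conjugation by $1-\epsilon c$, with $c\in L^0_k$, changes $b$ into $b+D_0c$.
Conversely, $[b]$ is, up to a universal sign, the connecting morphism of
\[
 0\longrightarrow\cK(a_0)\xrightarrow{\ \epsilon\ }\cK(a_0+\epsilon b)
 \longrightarrow\cK(a_0)\longrightarrow0
\]
in the derived category of $X$; that is, it is the Kodaira--Spencer class. It
is determined by the point of $T_pM$, since the automorphisms of $E_0$ are
scalars. We thus have maps
\[
 T_sS\longrightarrow\Ext^1(E_0,E_0)\longrightarrow T_pM,
\]
where the first is the linear map $u(s)\mapsto[(ua)_0]$ and the second is
injective. The pullback of $a$ along $u(s)$ is $a_0+\epsilon(ua)_0$, so the
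composite is the tangent map of the \'etale morphism $S\to M$. Both maps are
therefore bijective. By Proposition \ref{cech}, the value of $\omega_S$ at $s$
is the pairing \eqref{serre} of Kodaira--Spencer classes. It is nondegenerate
and independent of all choices.

\smallskip
\emph{The form is alternating.}
As in \cite{Mukai,Inaba11}, we view a square as an obstruction. Put $b=(ua)_0$,
and apply Lemma \ref{key} to the pullback of $E$ along $u(s)$, with
$A=k[t]/(t^3)$, $\eta=t^2$ and $\tilde a=a_0+tb$. Since $F(\tilde a)=t^2b^2$,
we get $\int\tr(b^2)=0$. Thus $\omega_S(u,u)$ vanishes at every $k$-point of
the reduced scheme $S$, and $\omega_S$ is a $2$-form, also in characteristic
$2$. For two charts, $\omega_S$ and $\omega_{S'}$ agree at every $k$-point of
the smooth scheme $S\times_MS'$. So these forms glue to a nondegenerate
$2$-form $\omega$ on $M$.

\smallskip
\emph{The form is closed.}
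Let $u,v,w$ be coordinate vector fields on $S$. They commute, so
\[
 d\omega(u,v,w)=u\,\omega(v,w)-v\,\omega(u,w)+w\,\omega(u,v).
\]
On $U_{ijl}$ put $g=g_{ij}$ and $h=g_{jl}$, so that $gh=g_{il}$, and put
$\alpha_u=g^{-1}u(g)$ and $\beta_u=u(h)h^{-1}$. By \eqref{trace},
\[
 \tr(ua\cdot va)_{ijl}=\str\bigl(u(g)v(h)(gh)^{-1}\bigr)
 =\str(\alpha_u\beta_v).
\]
Differentiating the definitions gives
\begin{equation}\label{mc}
 u(\alpha_v)-v(\alpha_u)=[\alpha_v,\alpha_u],\qquad
 u(\beta_v)-v(\beta_u)=[\beta_u,\beta_v].
\end{equation}
By \eqref{mc} and the cyclic invariance of $\str$, we have
$d\omega(u,v,w)=\int z$, where
\begin{align*}
 z_{ijl}&=u\str(\alpha_v\beta_w)-v\str(\alpha_u\beta_w)
          +w\str(\alpha_u\beta_v)\\
 &=\str\bigl(\alpha_v\,u(\beta_w)+\beta_v\,w(\alpha_u)
   +(\alpha_v+\beta_v)[\alpha_u,\beta_w]\bigr).
\end{align*}
For an invertible matrix $\gamma$ of degree $0$, put
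\[
 Q(\gamma)=\str\bigl(\gamma^{-1}v(\gamma)\cdot w(\gamma^{-1}u(\gamma))\bigr).
\]
We have $(gh)^{-1}u(gh)=h^{-1}(\alpha_u+\beta_u)h$, and
$w(h^{-1}xh)=h^{-1}(w(x)+[x,\beta_w])h$ for any matrix $x$. Also
$w(\beta_u)+[\beta_u,\beta_w]=u(\beta_w)$ by \eqref{mc}. Hence
\[
 Q(gh)=\str\bigl((\alpha_v+\beta_v)
 (w(\alpha_u)+u(\beta_w)+[\alpha_u,\beta_w])\bigr).
\]
This holds for any two invertible matrices of degree $0$. The cases $h=1$ and
$g=1$ give $Q(g)=\str(\alpha_v\,w(\alpha_u))$ and
$Q(h)=\str(\beta_v\,u(\beta_w))$. Subtracting, we find
\begin{equation}\label{pw}
 z_{ijl}=Q(g_{il})-Q(g_{ij})-Q(g_{jl}).
\end{equation}
So $z$ is a \v{C}ech coboundary, and $d\omega=0$.
\end{proof}

\begin{remark}
Formula \eqref{pw} is a variant of the Polyakov--Wiegmann identity \cite{PW}.
It has no denominators, so characteristics $2$ and $3$ need no separate
treatment. Closedness of the symplectic form on character varieties was proved
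in a similar way, with group cochains, by Karshon \cite{Karshon} and Weinstein
\cite{Weinstein}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artamkin}
I.~V. Artamkin, \emph{On deformation of sheaves},
Math. USSR-Izv. \textbf{32} (1989), 663--668.

\bibitem{FIM}
D. Fiorenza, D. Iacono and E. Martinengo, \emph{Differential graded Lie
algebras controlling infinitesimal deformations of coherent sheaves},
arXiv:0904.1301.

\bibitem{HL}
D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge University Press, 2010.

\bibitem{HT}
D. Huybrechts and R.~P. Thomas, \emph{Deformation-obstruction theory for
complexes via Atiyah and Kodaira--Spencer classes},
Math. Ann. \textbf{346} (2010), 545--569.

\bibitem{Inaba02}
M. Inaba, \emph{Toward a definition of moduli of complexes of coherent sheaves
on a projective scheme}, J. Math. Kyoto Univ. \textbf{42} (2002), 317--329.

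\bibitem{Inaba11}
M. Inaba, \emph{Smoothness of the moduli space of complexes of coherent sheaves
on an abelian or a projective K3 surface},
Adv. Math. \textbf{227} (2011), 1399--1412; arXiv:1002.0379.

\bibitem{Karshon}
Y. Karshon, \emph{An algebraic proof for the symplectic structure of moduli
space}, Proc. Amer. Math. Soc. \textbf{116} (1992), 591--605.

\bibitem{KM}
A. Kuznetsov and D. Markushevich, \emph{Symplectic structures on moduli spaces
of sheaves via the Atiyah class}, arXiv:math/0703264.

\bibitem{Langholf}
F. Langholf, \emph{Atiyah classes with values in the truncated cotangent
complex}, arXiv:1110.6930.

\bibitem{Lieblich}
M. Lieblich, \emph{Moduli of complexes on a proper morphism},
J. Algebraic Geom. \textbf{15} (2006), 175--206.

\bibitem{LO}
M. Lieblich and M. Olsson, \emph{Deformation theory of perfect complexes and
traces}, arXiv:2104.12736.

\bibitem{Mukai}
S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an
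abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem{Mumford}
D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{OTT}
N.~R. O'Brian, D. Toledo and Y.~L.~L. Tong, \emph{The trace map and
characteristic classes for coherent sheaves},
Amer. J. Math. \textbf{103} (1981), 225--252.

\bibitem{Perry}
A. Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau
categories}, arXiv:2004.03163.

\bibitem{PW}
A.~M. Polyakov and P.~B. Wiegmann, \emph{Theory of nonabelian Goldstone bosons
in two dimensions}, Phys. Lett. B \textbf{131} (1983), 121--126.

\bibitem{STV}
T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry,
determinants of perfect complexes, and applications to obstruction theories for
maps and complexes}, J. Reine Angew. Math. \textbf{702} (2015), 1--40.

\bibitem{Thomas}
R.~P. Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and
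bundles on K3 fibrations}, J. Differential Geom. \textbf{54} (2000), 367--438.

\bibitem{ThT}
R.~W. Thomason and T. Trobaugh, \emph{Higher algebraic K-theory of schemes and
of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990,
247--435.

\bibitem{TT}
D. Toledo and Y.~L.~L. Tong, \emph{Duality and intersection theory in complex
manifolds. I}, Math. Ann. \textbf{237} (1978), 41--77.

\bibitem{Wei}
Z. Wei, \emph{Twisted complexes on a ringed space as a dg-enhancement of
perfect complexes}, arXiv:1504.05055.

\bibitem{Weinstein}
A. Weinstein, \emph{The symplectic structure on moduli space},
The Floer memorial volume, Birkh\"auser, 1995, 627--635.

\end{thebibliography}

\end{document}
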